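\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The nonlinear Helmholtz equation with periodic potential]{Real solutions to the nonlinear Helmholtz equation with arbitrary periodic potential}
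\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Helmholtz equation, periodic potential, standing waves, essential spectrum, Fermi surface}

\begin{abstract}
We consider the equation
$$
-\Delta u+V(x)u-\lambda u=Q(x)|u|^{p-2}u,\qquad x\in\R^N,\quad N\ge2,
$$
where $V$ and $Q\not\equiv0$ are bounded and periodic and $Q$ does not change sign. We prove that it has infinitely many real solutions vanishing at infinity for every $\lambda$ in the spectrum of $-\Delta+V$ outside a discrete set, provided that $p>13$ if $N=2$ and $p>6+\frac3{N-2}$ if $N\ge3$. Nothing is assumed about the Fermi surface, which may have singularities and flat points of any order. The slowly decaying radiation caused by such points is cancelled by the nonlinear self-interaction of infinitely many auxiliary waves. As a consequence, the corresponding Klein--Gordon equation has decaying standing waves of arbitrarily large frequency for every bounded periodic potential.
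\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A standing wave of the nonlinear wave equation
\begin{equation}\label{eq:nlw}
\partial_t^2\psi-\Delta\psi+V(x)\psi=f(x,\psi),\qquad (t,x)\in\R\times\R^N,
\end{equation}
is a solution $\psi(t,x)=e^{-i\omega t}u(x)$ whose profile $u$ is real. If $f(x,\psi)=g(x,|\psi|^2)\psi$ with a real function $g$, the profile is determined by
\begin{equation}\label{eq:main}
-\Delta u+V(x)u-\lambda u=f(x,u),\qquad x\in\R^N,
\end{equation}
where $\lambda=\omega^2$. One is mainly interested in profiles with $u(x)\to0$ as $|x|\to\infty$. For periodic $V$, variational methods provide such solutions when $\lambda$ lies in a spectral gap of $-\Delta+V$, see e.g.\ \cite{AL,KS,P}, and also when $\lambda$ is the lower endpoint of a gap \cite{BD}.

Ev\'equoz and Weth \cite{EW14} drew attention to the case where $\lambda$ lies inside the essential spectrum. They treated constant $V$, for which \eqref{eq:main} is the nonlinear Helmholtz equation, and nonlinearities which are compactly supported or radial in $x$. For constant $V$ these restrictions can be avoided by means of $L^p$ resolvent estimates. This leads to small solutions, first found by Guti\'errez \cite{Gu}, and to the dual variational solutions of \cite{EW15,E}. The estimates in question rest on the curvature of the sphere.

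For periodic $V$, the sphere is replaced by the Fermi surface. The closest earlier result is due to Mandel \cite{M}. He proved an $L^p$ limiting absorption principle and found decaying solutions for $f(x,u)=\pm Q(x)|u|^{p-2}u$ with $\frac{2(N+1)}{N-1}<p<\frac{2N}{N-2}$. He assumed that the Bloch eigenfunctions are uniformly bounded and that the Fermi surface unfolds to a regular compact hypersurface of positive Gaussian curvature, and he verified this for separable, nearly constant potentials in the plane at low frequencies. In general, however, bands may cross and the curvature may vanish. Degenerate curvature is also left open in the recent linear theory of Zhang \cite{Z}. The Mourre theory of G\'erard and Nier \cite{GN} needs no such hypothesis, but it gives weighted $L^2$ estimates, which suit nonlinearities decaying in $x$. The nonlinear Bloch waves of \cite{DU} do not decay at all.

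In this paper we construct decaying solutions for an arbitrary periodic potential. We let $N\ge2$ and assume:
\begin{itemize}
\item[$(V)$] $V\in L^\infty(\R^N)$ is real and $\Z^N$-periodic.
\item[$(f_1)$] $f:\R^N\times\R\to\R$ is a Carath\'eodory function, and
$$
f(x,u)=Q(x)|u|^{p-2}u+o(|u|^{p-1})\qquad\text{as $u\to0$, uniformly in $x$,}
$$
where $Q\in L^\infty(\R^N)\setminus\{0\}$ is $\Z^N$-periodic and $Q\ge0$ or $Q\le0$.
\item[$(f_2)$] $p>13$ if $N=2$, and $p>6+\frac{3}{N-2}$ if $N\ge3$.
\end{itemize}
Only small values of $u$ enter these conditions. Focusing and defocusing powers are admitted, and so are $Q(x)|u|^{p-2}u/(1+|u|^s)$, $s>0$, and other nonlinearities of slower growth. We denote by $\cW$ the space of real solutions of
\begin{equation}\label{eq:lin}
-\Delta w+V(x)w-\lambda w=0,\qquad x\in\R^N,
\end{equation}
with $w(x)=O(|x|^{\frac{1-N}{2}})$ as $|x|\to\infty$. We can now state the main result.

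\begin{theorem}\label{thm:1}
Assume $(V)$. There is a set $\cD\subset\R$ without accumulation points such that the following holds for every $\lambda\in\spec(-\Delta+V)\setminus\cD$ and every $f$ satisfying $(f_1)$ and $(f_2)$.\\
(i) We have $\cW\ne\{0\}$. For each $w\in\cW\setminus\{0\}$ and all small $\delta>0$, equation \eqref{eq:main} has a real solution $u_\delta$ with
\begin{equation}\label{eq:decay}
u_\delta\in W^{2,s}(\R^N)\ \text{ for }6\le s<\infty,\qquad u_\delta(x)\to0\ \text{ as }|x|\to\infty.
\end{equation}
As $\delta\to0$, we have $\|u_\delta\|_{L^\infty}=O(\delta)$ and $u_\delta/\delta\to w$ locally uniformly.\\
(ii) Every bounded real solution of \eqref{eq:lin} is the locally uniform limit of a sequence $u_n/\delta_n$, where $\delta_n\to0$ and the $u_n$ are solutions of \eqref{eq:main} satisfying \eqref{eq:decay}.
\end{theorem}

Let us comment on this statement. The set $\cD$ is defined in Section~\ref{sec-framework}. In the absence of band crossings it consists of the critical values of the band functions, so no frequency is excluded because of curvature. If $\lambda$ is not in the spectrum, then $-\Delta+V-\lambda$ is invertible on $L^\infty$ and there are no small nontrivial solutions. Hence, outside $\cD$, arbitrarily small nontrivial decaying solutions exist \emph{if and only if} $\lambda$ is in the spectrum. As the spectrum is an unbounded union of nondegenerate intervals, \eqref{eq:nlw} has decaying standing waves of arbitrarily large frequency.

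The bound in $(f_2)$ does not depend on $V$ or $\lambda$. In contrast, the exponents in an $L^p$ resolvent estimate deteriorate with the order of contact between the Fermi surface and its tangent planes, and we know of no bound for this order which is independent of $V$ and $\lambda$. We therefore use no resolvent estimate of this kind. Instead, we show that the most slowly decaying radiation of a source travels in finitely many directions, and that it can be cancelled by copies of the source placed far away along these directions. We then let the nonlinearity itself produce the copies, by adding linear waves from $\cW$ which are focused at the right points. This creates smaller errors, which are treated in the same way. The use of the self-interaction of added waves to remove an error is an idea familiar from Nash's embedding theorem \cite{N} and from convex integration.

Our linear analysis also allows us to carry the multiplicity result of \cite{EW14} for compactly supported powers over to periodic potentials. Here all subcritical exponents are admitted, and the solutions are large.

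\begin{theorem}\label{thm:2}
Assume $(V)$ and let $\lambda\in\spec(-\Delta+V)\setminus\cD$. Let $f(x,u)=Q(x)|u|^{p-2}u$, where $Q\ge0$, $Q\not\equiv0$ is continuous with compact support, $p>2$ and $(N-2)p<2N$. Then \eqref{eq:main} has real solutions $\pm u_n$, $n\in\N$, which vanish at infinity and satisfy $\int Q|u_n|^p\,dx\to\infty$.
\end{theorem}

We proceed as follows. Section~\ref{sec-framework} contains the notation and the two linear statements on which the construction rests. Their proofs are deferred, so that Theorem~\ref{thm:1} can be proved in Section~\ref{sec-proof}. In Section~\ref{sec-fermi} we study the Fermi surface and show that its Gaussian curvature is nonzero almost everywhere. Section~\ref{sec-waves} deals with the space $\cW$ and the sources it generates, and Section~\ref{sec-transport} with the cancellation of radiation. Theorem~\ref{thm:2} is proved in Section~\ref{sec-compact}.

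Several questions remain open. The exponents in $(f_2)$ come from our method and are surely not optimal. For $N\ge3$ they exceed the Sobolev exponent, and the cubic equation with periodic $Q$ is not covered. We also do not know whether Theorem~\ref{thm:1} extends to frequencies in $\cD$, or whether decaying solutions of large amplitude exist for periodic $Q$ and every $V$.

\section{The linear framework}\label{sec-framework}

We write $L=-\Delta+V-\lambda$, $\T^N=\R^N/\Z^N$ and $\cH=L^2(\T^N,\C)$. For $k\in\C^N$ let
$$
L(k)=(-i\nabla+k)^2+V-\lambda:\ H^2(\T^N)\to\cH .
$$
The \emph{Fermi surface} $F=\{k\in\R^N:\ker L(k)\ne\{0\}\}$ is closed and $2\pi\Z^N$-periodic. It is nonempty exactly if $\lambda\in\spec(-\Delta+V)$, see \cite{K}. A \emph{Bloch wave} is a function $e^{ik\cdot x}\psi(x)$ with $k\in F$ and $\psi\in\ker L(k)$. We call $\lambda$ \emph{regular} if for every $k\in F$ there is a unit vector $e\in\R^N$ such that
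\begin{equation}\label{eq:regular}
\langle e\cdot(-i\nabla+k)\psi,\psi\rangle_{\cH}>0\qquad\text{for all }\psi\in\ker L(k)\setminus\{0\},
\end{equation}
and we let $\cD$ be the set of real $\lambda$ which are not regular.

\begin{lemma}\label{lem:basic}
(i) The set $\cD$ has no accumulation point.\\
(ii) If $\lambda\in\spec(-\Delta+V)\setminus\cD$, then $\cW\ne\{0\}$, and every bounded real solution of \eqref{eq:lin} is a locally uniform limit of elements of $\cW$.
\end{lemma}

The two parts are proved in Sections~\ref{sec-fermi} and~\ref{sec-waves}. Unless stated otherwise, we assume from now on that $\lambda\in\spec(-\Delta+V)\setminus\cD$.

Next we fix some exponents. Let $q=6$ if $N=2$, and let $q\in(4,6)$ be close to $4$ if $N\ge3$. Put
$$
\beta=\frac{N-1}2,\qquad\gamma=\beta-\frac Nq>0,\qquad\kappa=\frac{q-1}{\gamma}.
$$
By $(f_2)$ we can arrange that
\begin{equation}\label{eq:exp}
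p-2-\frac\kappa q>q,\qquad\kappa\beta>q,\qquad(p-1)\gamma>\frac N2 .
\end{equation}
Indeed, $\gamma=\frac16$ and $\kappa=30$ if $N=2$, while $\gamma\to\frac{N-2}4$ and $\kappa\to\frac{12}{N-2}$ as $q\to4$ if $N\ge3$. The last inequality in \eqref{eq:exp} allows us to fix $\sigma$ with
\begin{equation}\label{eq:sigma}
N<\frac{N(p-1)}q<\sigma<(p-1)\beta-\frac N2 .
\end{equation}

Let $\Omega=[0,1)^N$, $\jb x=(1+|x|^2)^{1/2}$ and $\tau_yu=u(\cdot-y)$. Functions on $\Omega$ are extended by zero. For a function $u$ on $\R^N$ we define the sequences
$$
[u](n)=\|u\|_{L^\infty(n+\Omega)},\qquad[u]_2(n)=\|u\|_{L^2(n+\Omega)},\qquad n\in\Z^N,
$$
and $|\cdot|_s$ denotes the norm of $\ell^s(\Z^N)$. Finally we set
$$
\Psi(w)=Q|w|^{p-2}w .
$$
The next proposition is our main tool. It says that $Lv=h$ can be solved in $L^q$, up to a small error, once finitely many sources $\Psi(w)$ are added at a distance of order $t$, where $t$ may be chosen almost freely.

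\begin{proposition}\label{prop:key}
Let $\eta>0$. There exist $d\in\N$, functions $w_1,\dots,w_d\in\cW$, bounded linear functionals $c_1,\dots,c_d$ on $L^2(\Omega,\R)$, distinct nonzero vectors $\omega_1,\dots,\omega_d\in\R^N$, positive numbers $\eta_0,\dots,\eta_d$ with $\sum_i\eta_i\le\eta$, an infinite set $\cT\subset\N$ with bounded gaps and $C>0$ with the following property. For each $t\in\cT$ there are points $y_0(t)=0$ and $y_i(t)\in\Z^N$ with $|y_i(t)-t\omega_i|\le1$ for $1\le i\le d$, a sequence $\bar v_t$ with
$$
|\bar v_t|_\infty\le C,\qquad|\bar v_t|_q\le Ct^{1/q},
$$
and, for every $h\in L^\infty(\Omega,\R)$, real functions $v_t(h)$ and $\rho_t(h)$ such that
\begin{gather}
Lv_t(h)=h+\sum_{i=1}^dc_i(h)\,\tau_{y_i(t)}\Psi(w_i)+\rho_t(h),\label{eq:key}\\
[v_t(h)]\le\|h\|_{L^\infty}\bar v_t,\qquad[\rho_t(h)]\le\|h\|_{L^\infty}\sum_{i=0}^d\eta_i^{p-1}\jb{\,\cdot-y_i(t)}^{-\sigma}.\label{eq:key2}
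\end{gather}
If $(h_l)_l$ is bounded in $L^\infty(\Omega)$ and $h_l\rightharpoonup h$ in $L^2(\Omega)$, then $v_t(h_l)\to v_t(h)$ and $\rho_t(h_l)\to\rho_t(h)$ almost everywhere.
\end{proposition}

The proof is completed in Section~\ref{sec-transport}.

\section{Proof of Theorem 1.1}\label{sec-proof}

We apply Proposition~\ref{prop:key} in every cell $n+\Omega$, with its own parameter $t_n$, to sources of size at most $\alpha(n)^{p-1}$. The task is to choose $\alpha$ and the $t_n$ in such a way that the resulting error is again bounded by $\alpha^{p-1}$.

By \eqref{eq:sigma} we have $\frac Nq<\frac\sigma{p-1}<\beta$, and hence
$$
|\jb\cdot^{-\beta}|_q\le C_0:=|\jb\cdot^{-\frac{\sigma}{p-1}}|_q<\infty .
$$
We fix the objects given by Proposition~\ref{prop:key} for $\eta=1/(32C_0)$. Choose $C_1\ge1$ with
\begin{equation}\label{eq:C1}
|c_i(h)|^{\frac1{p-1}}[w_i]\le C_1\|h\|_{L^\infty}^{\frac1{p-1}}\jb\cdot^{-\beta}\qquad\text{for all $h$ and }1\le i\le d,
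\end{equation}
and put $\eps=\min_i\eta_i/C_1$. By $(f_1)$ and Young's inequality, there are $C_*,s_*>0$ with
\begin{equation}\label{eq:young}
\bigl|f(x,a+b)-Q(x)|a|^{p-2}a\bigr|^{\frac1{p-1}}\le\eps|a|+C_*|b|\qquad\text{if }|a|+|b|\le s_* .
\end{equation}
Let $C_2=C_1(C_*+\|Q\|_{L^\infty}^{1/(p-1)})$. Below, $\mu\in(0,1)$ is a small parameter, and constants $C$ do not depend on it.

Suppose that $\alpha(n)\in(0,\mu]$ and $t_n\in\cT$ are given for some $n\in\Z^N$. We then set
$$
z_{n,i}=n+y_i(t_n)\quad(0\le i\le d),\qquad B_{n,i}=\{m\in\Z^N:|m-z_{n,i}|\le\alpha(n)^{-\kappa}\}\quad(1\le i\le d),
$$
and
$$
e_n(m)=\alpha(n)^{p-1}\bar v_{t_n}(m-n)+\alpha(n)\sum_{i=1}^d\jb{m-z_{n,i}}^{-\beta}\,1_{\{m\notin B_{n,i}\}} .
$$
If these data are given for all $n$ in a set $S\subset\Z^N$, we put
$$
P_i^S(m)=\Bigl(\sum_{n\in S}\alpha(n)^{p-1}\jb{m-z_{n,i}}^{-\sigma}\Bigr)^{\frac1{p-1}},\qquad M^S=2\sum_{i=0}^d\eta_iP_i^S+C_2\sum_{n\in S}e_n .
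$$
The sequence $M^S$ is monotone and subadditive in $S$. We omit the superscript if $S=\Z^N$. Since $q<p-1$, we have
\begin{equation}\label{eq:P}
|P_i^S|_q\le C_0|\alpha1_S|_q,\qquad|P_i^S|_\infty\le C_0\sup_S\alpha,
\end{equation}
where the second bound requires that $n\mapsto z_{n,i}$ be injective on $S$.

\begin{lemma}\label{lem:majorant}
For all small $\mu$ there are $\alpha(n)\in(0,\mu]$ and $t_n\in\cT$, $n\in\Z^N$, such that
\begin{itemize}
\item[(i)] $|\alpha|_q\le4C_0\mu$ and $\sum_n|e_n|_\infty\le C\mu^{q+1}$;
\item[(ii)] the sets $B_{n,i}$ are pairwise disjoint and do not meet $\{|m|\le\mu^{-\kappa}\}$;
\item[(iii)] $\frac\mu2\jb\cdot^{-\beta}+M\le\alpha$ on $\Z^N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a_j=2^{-j}\mu$. We construct disjoint finite sets $S_0,S_1,\dots$, and we put $\alpha=a_j$ on $S_j$. Write $\Sigma_j=\bigcup_{l<j}S_l$. Suppose that $\alpha(n)$ and $t_n$ have been defined for $n\in\Sigma_j$, that (ii) holds for these $n$, and that
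\begin{equation}\label{eq:ind}
|\alpha1_{\Sigma_j}|_q\le4C_0\mu,\qquad|e_n|_q\le C_3\alpha(n)^q\quad\text{for }n\in\Sigma_j .
\end{equation}
The constant $C_3$ is determined below and does not depend on $j$ or $\mu$. For $j=0$ there is nothing to assume. Define
$$
S_j=\Bigl\{m\in\Z^N\setminus\Sigma_j:\ \frac\mu2\jb m^{-\beta}+M^{\Sigma_j}(m)>\frac{a_j}4\Bigr\}.
$$
By monotonicity, $\alpha\le2\mu\jb\cdot^{-\beta}+4M^{\Sigma_j}$ on all of $\Sigma_{j+1}$. So \eqref{eq:P} and \eqref{eq:ind} give
$$
|\alpha1_{\Sigma_{j+1}}|_q\le2C_0\mu+8\eta C_0\cdot4C_0\mu+4C_2C_3(4C_0\mu)^q\le4C_0\mu\le1
$$
for small $\mu$. In particular $\Sigma_{j+1}$ has at most $a_j^{-q}$ elements.

We now choose the numbers $t_n$, $n\in S_j$, one at a time. We require that the points $z_{n,1},\dots,z_{n,d}$ have distance greater than $2a_j^{-\kappa}$ from each other, from the origin, and from the centres of all balls chosen before. This preserves (ii), since the earlier radii are at most $a_j^{-\kappa}$. There are at most $Ca_j^{-q}$ conditions. As the $\omega_i$ are distinct and nonzero, each condition excludes at most $Ca_j^{-\kappa}$ integers. Since $\cT$ has bounded gaps, we find an admissible $t_n\in\cT$ with $t_n\le Ca_j^{-q-\kappa}$. Then, by \eqref{eq:exp} and the definition of $\kappa$,
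$$
|e_n|_q\le Ca_j^{p-1}t_n^{1/q}+Ca_j(a_j^{-\kappa})^{\frac Nq-\beta}\le Ca_j^{p-2-\frac\kappa q}+Ca_j^{1+\kappa\gamma}\le C_3a_j^q .
$$
This closes the induction. Since $\jb m^{-\beta}>0$, every $m\in\Z^N$ lies in some $S_j$.

By \eqref{eq:exp} we also have $|e_n|_\infty\le C\alpha(n)^{p-1}+C\alpha(n)^{1+\kappa\beta}\le C\alpha(n)^{q+1}$. Hence $\sum_{n\notin\Sigma_j}|e_n|_\infty\le C\mu^qa_j$, and (i) follows. The maps $n\mapsto z_{n,i}$ are injective, by (ii) for $i\ge1$ and trivially for $i=0$. Thus \eqref{eq:P} yields
\begin{equation}\label{eq:future}
|M^{\Z^N\setminus\Sigma_j}|_\infty\le2\eta C_0a_j+C\mu^qa_j\le\frac{a_j}4\qquad\text{for all }j\ge0
\end{equation}
if $\mu$ is small. For $m\in S_0$, (iii) follows from \eqref{eq:future} with $j=0$. If $m\in S_j$ with $j\ge1$, then $m$ lies neither in $\Sigma_{j-1}$ nor in $S_{j-1}$. Therefore
$$
\frac\mu2\jb m^{-\beta}+M(m)\le\Bigl(\frac\mu2\jb m^{-\beta}+M^{\Sigma_{j-1}}(m)\Bigr)+M^{\Z^N\setminus\Sigma_{j-1}}(m)\le\frac{a_{j-1}}4+\frac{a_{j-1}}4=\alpha(m).
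$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
(i) By Lemma~\ref{lem:basic}, $\cD$ has no accumulation point and $\cW\neq\{0\}$. Let $w\in\cW\setminus\{0\}$ and let $\delta>0$ be small. We apply Lemma~\ref{lem:majorant} with $\mu=2C_*\delta\sup_m\jb m^\beta[w](m)$. Since $\alpha^{p-1}$ is summable, the set
$$
\cC=\{r\in L^2(\R^N,\R):[r]\le\alpha^{p-1}\}
$$
is convex, and it is compact and metrizable in the weak topology of $L^2$. For $r\in\cC$ let $h_n=1_\Omega\,\tau_{-n}r$ and
$$
w_{n,i}=\sgn(c_i(h_n))\,|c_i(h_n)|^{\frac1{p-1}}\,\tau_{z_{n,i}}w_i\in\cW .
$$
Then $\Psi(w_{n,i})=c_i(h_n)\tau_{z_{n,i}}\Psi(w_i)$, because $Q$ is periodic. We define
\begin{align*}
u(r)&=\delta w+\sum_n\tau_nv_{t_n}(h_n)+\sum_{n,i}w_{n,i},\\
T(r)&=f(\cdot,u(r))-\sum_{n,i}\Psi(w_{n,i})-\sum_n\tau_n\rho_{t_n}(h_n).
\end{align*}

To estimate these series, fix a cell $m+\Omega$. By \eqref{eq:C1},
$$
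[w_{n,i}](m)\le C_1\alpha(n)\jb{m-z_{n,i}}^{-\beta}\le C_1P_i(m).
$$
At most one pair $(n,i)$ has $m\in B_{n,i}$. Let $a=w_{n,i}$ for this pair, and $a=0$ if there is none. Put $b=u(r)-a$, and let $\sum'$ denote the sum over all other pairs. By the choice of $\eps$, the definition of $e_n$ and \eqref{eq:key2}, we have on $m+\Omega$
\begin{gather}
\eps|a|\le\sum_i\eta_iP_i(m),\qquad\sum\nolimits'|w_{n,i}|+\sum_n|\tau_nv_{t_n}(h_n)|\le C_1\sum_ne_n(m),\label{eq:ab}\\
\Bigl(\sum_n|\tau_n\rho_{t_n}(h_n)|\Bigr)^{\frac1{p-1}}\le\sum_i\eta_iP_i(m).\notag
\end{gather}
So all series converge locally uniformly, with majorants independent of $r$. Moreover, Lemma~\ref{lem:majorant}(iii) gives
\begin{equation}\label{eq:u}
|u(r)|\le|a|+|b|\le C\alpha(m)\le s_*\qquad\text{on }m+\Omega
\end{equation}
for small $\delta$. We may therefore use \eqref{eq:young}. Together with the subadditivity of $s\mapsto s^{1/(p-1)}$, it shows that
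$$
[T(r)](m)^{\frac1{p-1}}\le C_*\delta[w](m)+2\sum_i\eta_iP_i(m)+C_2\sum_ne_n(m)\le\frac\mu2\jb m^{-\beta}+M(m)\le\alpha(m).
$$
Hence $T$ maps $\cC$ into itself. If $r_l\rightharpoonup r$ in $\cC$, then $T(r_l)\to T(r)$ almost everywhere by the last assertion of Proposition~\ref{prop:key}, and thus in $L^2$ by dominated convergence. The Schauder--Tychonoff theorem now provides $r\in\cC$ with $T(r)=r$. Let $u_\delta=u(r)$. Summing \eqref{eq:key} over all cells, we obtain
$$
Lu_\delta=r+\sum_{n,i}\Psi(w_{n,i})+\sum_n\tau_n\rho_{t_n}(h_n)=f(\cdot,u_\delta).
$$

By \eqref{eq:u}, $|[u_\delta]|_q\le C\delta$. In particular $u_\delta$ vanishes at infinity and $\|u_\delta\|_{L^\infty}=O(\delta)$. Both $u_\delta$ and $\Delta u_\delta$ lie in $L^s(\R^N)$ for $s\ge q$, which gives \eqref{eq:decay}. On the cells with $|m|\le\mu^{-\kappa}$ we have $a=0$, so that $|u_\delta-\delta w|\le C\delta^{q+1}$ there by \eqref{eq:ab} and Lemma~\ref{lem:majorant}(i). Thus $u_\delta/\delta\to w$ locally uniformly.

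(ii) This follows from (i) and Lemma~\ref{lem:basic}(ii) by a diagonal argument.
\end{proof}

\section{Properties of the Fermi surface}\label{sec-fermi}

The first lemma holds for every real $\lambda$. For rational directions, part (i) is the classical argument of Thomas \cite{T}, see also \cite{K}. Part (ii) uses the ruling of degenerate graphs, as in \cite{HN}.

\begin{lemma}\label{lem:lines}
(i) $F$ contains no line segment.\\
(ii) If, in some orthonormal coordinates, $F$ contains the graph of a real analytic function $\phi$ on an open subset of $\R^{N-1}$, then $\det D^2\phi\ne0$ almost everywhere.
\end{lemma}

\begin{proof}
(i) The operators $L(k)$ form a holomorphic Fredholm family of index zero. On a complex line, they are therefore invertible either nowhere or outside a discrete set. So if $F$ contains a segment, it contains a whole line $k_0+\R\omega$. The closure of $\R\omega$ in $\R^N/2\pi\Z^N$ is a torus of positive dimension, and it contains $\R n$ for some $n\in\Z^N\setminus\{0\}$. Since $F$ is closed and periodic, $k_0+\R n\subset F$. Consequently $L(k_0+zn)$ is not invertible for any $z\in\C$.

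Choose $s\in\R$ with $n\cdot(k_0+sn)=\pi$, and let $k=k_0+(s+it)n$. The operator $(-i\nabla+k)^2$ is diagonal in the basis $e^{2\pi im\cdot x}$, $m\in\Z^N$. Its eigenvalues have imaginary parts $2t(2\pi\,m\cdot n+\pi)$, so its inverse has norm at most $1/(2\pi|t|)$ in $\cH$. Hence $L(k)$ is invertible for large $t$, a contradiction.

(ii) Otherwise, by analyticity, $D^2\phi$ has constant rank $r\le N-2$ on some open set. Locally, $\nabla\phi$ is then a submersion with connected fibres onto an $r$-dimensional manifold $Y$. The function $\phi^*=\xi\cdot\nabla\phi-\phi$ satisfies $d\phi^*=\xi\cdot d(\nabla\phi)$. Thus $\phi^*=G\circ\nabla\phi$ for a function $G$ on $Y$, and every $\xi$ in the fibre over $z$ satisfies $\xi\cdot\zeta=dG_z(\zeta)$ for all $\zeta\in T_zY$. The fibre is therefore open in an affine space of dimension $N-1-r\ge1$, and $\phi$ is affine on it. This contradicts (i).
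\end{proof}

To handle singular points we use globally subanalytic sets and functions, which we call \emph{definable}. We need the following facts, see \cite{DM}.
\begin{itemize}
\item[(D1)] Semialgebraic sets and restrictions of real analytic functions to compact boxes are definable. Definability is preserved by first order formulas. Definable subsets of $\R$ are finite unions of points and intervals, and definable surjections have definable sections.
\item[(D2)] Given finitely many definable functions on a definable set, the set has a finite partition into definable analytic submanifolds on which the functions are analytic and of constant sign.
\item[(D3)] In a definable family of functions of one variable, the domain of each member splits into a uniformly bounded number of points and intervals on which it is $C^1$ and monotone.
\end{itemize}

Let $k_0\in F$ and $m=\dim\ker L(k_0)$, where $\lambda$ is still arbitrary. Analytic perturbation theory gives, for real $k$ near $k_0$, isometries $U(k):\C^m\to\cH$, Hermitian matrices $A(k)$ and operators $L_\perp(k):\cH\to H^2(\T^N)$, all analytic in $k$, such that
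\begin{equation}\label{eq:reduction}
L(k)U(k)=U(k)A(k),\qquad L(k)L_\perp(k)=1-U(k)U(k)^*,\qquad A(k_0)=0 .
\end{equation}
By elliptic regularity, $U$ is also analytic with values in $C(\T^N)^m$. Differentiating $A=U^*LU$, we see that \eqref{eq:regular} holds at $k_0$ if and only if $\partial_eA(k_0)$ is positive definite. The following argument is that of G\'erard and Nier \cite{GN}.

\begin{proof}[Proof of Lemma~\ref{lem:basic}(i)]
Let $\lambda_1(k)\le\lambda_2(k)\le\dots$ be the eigenvalues of $(-i\nabla+k)^2+V$. Only finitely many of these functions take values in a given bounded interval. They are definable on $[0,2\pi]^N$, being locally the ordered eigenvalues of analytic matrices. We apply (D2) to them and to their differences. By Sard's theorem and (D1), their restrictions to the resulting manifolds have finitely many critical values. Here all values on zero-dimensional manifolds count as critical.

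Let $\lambda$ be any other point of the interval, and let $k_0\in F\cap[0,2\pi]^N$. The functions $\lambda_j$ with $\lambda_j(k_0)=\lambda$ agree on the manifold containing $k_0$. On this manifold, $A(k)$ is therefore $\lambda_j(k)-\lambda$ times the identity near $k_0$. As $\lambda$ is not a critical value, $\partial_eA(k_0)>0$ for some tangent vector $e$. Thus $\lambda$ is regular.
\end{proof}

We return to regular $\lambda$. Given $k_0\in F$, we use orthonormal coordinates $k=(\xi,s)\in\R^{N-1}\times\R$, with $s$ in the direction $e$ of \eqref{eq:regular}, and we write $k_0=(\xi_0,s_0)$.

\begin{lemma}\label{lem:chart}
There are an open cube $\Xi\ni\xi_0$ and $r_0>0$ such that, in $\Xi\times(s_0-r_0,s_0+r_0)$, the set $F$ is the union of the graphs of continuous definable functions $\phi_1\le\dots\le\phi_m$ with $\phi_j(\xi_0)=s_0$. Outside $F$ we have
\begin{equation}\label{eq:poles}
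L(k)^{-1}=U(k)A(k)^{-1}U(k)^*+L_\perp(k),\qquad A(\xi,s)^{-1}=\sum_{j=1}^m\frac{R_j(\xi)}{s-\phi_j(\xi)}+B(\xi,s).
\end{equation}
Here $B$ is analytic, the matrices $R_j$ are bounded, definable and Hermitian,
\begin{equation}\label{eq:res}
A(\xi,\phi_j(\xi))R_j(\xi)=0,\qquad\text{and}\qquad\sum_jR_j(\xi)\to\partial_sA(k_0)^{-1}\ \text{ as }\xi\to\xi_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $r_0$, $c>0$ and then $\Xi$ such that $A$ is holomorphic near $\overline\Xi\times\{s\in\C:|s-s_0|\le r_0\}$, the Hermitian part of $\partial_sA$ is at least $c$ there, and $A(\xi,s_0-r_0)<0<A(\xi,s_0+r_0)$ for $\xi\in\overline\Xi$. Each ordered eigenvalue of $A(\xi,s)$ increases strictly with real $s$, and so it has exactly one zero. These zeros are the $\phi_j(\xi)$.

For complex $s$, integration from $\operatorname{Re}s$ to $s$ gives $|\operatorname{Im}\langle A\zeta,\zeta\rangle|\ge c|\operatorname{Im}s||\zeta|^2$. Hence $\|A(\xi,s)^{-1}\|\le1/(c|\operatorname{Im}s|)$. The poles of $A(\xi,\cdot)^{-1}$ in the disc are therefore real and simple, and their residues have norm at most $1/c$. The residues are Hermitian and are annihilated by the value of $A$ at the pole. Let $R_j(\xi)$ be the residue at $\phi_j(\xi)$, divided by the number of $l$ with $\phi_l(\xi)=\phi_j(\xi)$. Then \eqref{eq:poles} holds with
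$$
B(\xi,s)=\frac1{2\pi i}\oint_{|z-s_0|=r_0}\frac{A(\xi,z)^{-1}}{z-s}\,dz .
$$
Finally, $\sum_jR_j(\xi)=\frac1{2\pi i}\oint A(\xi,z)^{-1}dz$ is continuous in $\xi$ and equals $\partial_sA(k_0)^{-1}$ at $\xi_0$.
\end{proof}

We call such a neighbourhood a \emph{chart} and the functions $\phi_j$ its \emph{sheets}. By (D2), all $\phi_j$ and $R_j$ are analytic on a definable open set $\Xi'\subset\Xi$ of full measure. We fix $\chi\in C_c^\infty(\R^N,\R)$ with $\sum_{n\in\Z^N}\chi(k+2\pi n)=1$, and finitely many charts which cover $F\cap\supp\chi$. The next lemma says that the flat points of $F$ lie on finitely many hyperplanes.

\begin{lemma}\label{lem:planes}
There are nonconstant real affine functions $\ell_1,\dots,\ell_J$ on $\R^N$ and $C>0$ such that every sheet $\phi$ of the fixed charts satisfies
\begin{equation}\label{eq:planes}
\min_j|\ell_j(\xi,\phi(\xi))|\le C|D^2\phi(\xi)|\qquad\text{for }\xi\in\Xi'.
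\end{equation}
\end{lemma}

\begin{proof}
We first show that for every definable $C^1$-function $g$ on $\Xi'$ there is a finite set $Z\ne\emptyset$ with
\begin{equation}\label{eq:loj}
\dist(g(\xi),Z)\le C|\nabla g(\xi)|\qquad\text{for }\xi\in\Xi'.
\end{equation}
This is a weak form of the Kurdyka--{\L}ojasiewicz inequality \cite{Ku}. For $y\in g(\Xi')$ let $\vartheta(y)=\inf\{|\nabla g(\xi)|:g(\xi)=y\}$. Suppose that $\vartheta=0$ on an interval. By (D1) there is a definable family of curves $\xi_\eps$, $\eps>0$, on this interval with $g(\xi_\eps(y))=y$ and $|\nabla g(\xi_\eps(y))|\le\eps$. Then $|\xi_\eps'|\ge1/\eps$, whereas the lengths of these curves are uniformly bounded by (D3). So $\vartheta$ has finitely many zeros.

Away from the zeros, choose a definable curve with $g(\xi(y))=y$ and $|\nabla g(\xi(y))|\le2\vartheta(y)$. Let $Z$ be a finite nonempty set, containing the zeros, such that $g(\Xi')\setminus Z$ consists of open intervals with finite endpoints in $Z$, on which each component of $\xi'$ is continuous, monotone and of one sign. Since $\Xi'$ is bounded, monotonicity gives $|\xi'(y)|\dist(y,Z)\le C$. As $1\le2\vartheta(y)|\xi'(y)|$, we obtain \eqref{eq:loj}.

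We apply \eqref{eq:loj} to the components of $\nabla\phi$ and to $\phi-\xi\cdot\nabla\phi$. Their gradients are bounded by $C|D^2\phi|$. So there are finitely many pairs $(z,z_0)\in\R^{N-1}\times\R$ such that, at each $\xi\in\Xi'$, one of them satisfies
$$
|\nabla\phi-z|+|\phi-\xi\cdot\nabla\phi-z_0|\le C|D^2\phi| .
$$
The functions $s-z\cdot\xi-z_0$, collected over all sheets, have the required property.
\end{proof}

\section{Linear waves and the sources they generate}\label{sec-waves}

We use the Floquet transform and its inverse in the form
$$
\hat h(k)(x)=\sum_{n\in\Z^N}e^{-ik\cdot(x+n)}h(x+n),\qquad\cI g(x)=(2\pi)^{-N}\int_{\R^N}e^{ik\cdot x}g(k)(x)\,dk,
$$
where $g:\R^N\to\cH$ has compact support. Then $\cI(\chi\hat h)=h$, $L\cI g=\cI(L(k)g)$ and $\cI(e^{-ik\cdot y}g)=\tau_y\cI g$ for $y\in\Z^N$. Let
$$
X=L^2(\R^N,\jb x^{2\sigma}dx).
$$
By Parseval's identity, $h\mapsto\hat h$ is continuous from $X$ to $H^\sigma_{loc}(\R^N,\cH)$. Likewise $\|\cI g\|_X\le C\|g\|_{H^\sigma}$ for $g$ supported in a fixed compact set. By \eqref{eq:sigma}, $\Psi(w)\in X$ for all $w\in\cW$.

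\begin{lemma}\label{lem:annihilator}
If $h\in L^1(\R^N,\C)$ and $\int hw\,dx=0$ for all $w\in\cW$, then $\int hb\,dx=0$ for every Bloch wave $b$. In particular $\cW\ne\{0\}$.
\end{lemma}

\begin{proof}
Take a chart at $k_0\in F$ and write $k_j(\xi)=(\xi,\phi_j(\xi))$. By Lemma~\ref{lem:lines}, the open set $\Xi''\subset\Xi'$ where all $\det D^2\phi_j\ne0$ has full measure in $\Xi$. For $\zeta\in C_c^\infty(\Xi'',\C^m)$, the function
$$
x\mapsto\int e^{ik_j(\xi)\cdot x}\bigl(U(k_j(\xi))R_j(\xi)\zeta(\xi)\bigr)(x)\,d\xi
$$
solves \eqref{eq:lin} by \eqref{eq:reduction} and \eqref{eq:res}. The amplitude is smooth in $\xi$, uniformly in $x$, and the surface has nonzero Gaussian curvature on its support. By stationary phase \cite[Ch.~VIII, \S3]{S}, the function is $O(|x|^{-\beta})$. So its real and imaginary parts belong to $\cW$.

The row vector $\Theta(k)=\int h(x)e^{ik\cdot x}U(k)(x)\,dx$ is continuous in $k$, and the hypothesis implies $\Theta(k_j(\xi))R_j(\xi)=0$ on $\Xi''$. We sum over $j$ and let $\xi\to\xi_0$. Since the $R_j$ are bounded, \eqref{eq:res} gives $\Theta(k_0)=0$, as claimed.
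\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}(ii)]
Let $h\in L^2(\R^N,\R)$ have compact support and annihilate $\cW$. By Lemma~\ref{lem:annihilator}, $\hat h(k)\perp\ker L(k)$ for all $k\in F$. In a chart this implies $R_jU^*\hat h=(UR_j)^*\hat h=0$ on the $j$-th sheet. Hence $A^{-1}U^*\hat h$ has no poles in $s$. It equals its Cauchy integral over $|s-s_0|=r_0$, and so it is smooth in $(\xi,s)$. Thus $L(k)^{-1}\hat h(k)$ extends to a smooth function $g:\R^N\to H^2(\T^N)$.

It follows that $h=L\varphi$, where $\varphi=\cI(\chi g)$ has rapidly decreasing local $H^2$-norms. Therefore $h$ annihilates all bounded solutions of \eqref{eq:lin}. By the Hahn--Banach theorem, the real ones lie in the closure of $\cW$ in $L^2_{loc}$. For solutions of \eqref{eq:lin}, convergence in $L^2_{loc}$ is locally uniform.
\end{proof}

The next lemma, of Wiener's Tauberian type, shows that every source can be imitated by the nonlinearity. It is the only step in the proof of Theorem~\ref{thm:1} where the sign condition on $Q$ is used.

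\begin{lemma}\label{lem:dense}
The functions $\Psi(w)$, $w\in\cW$, and the functions $L\varphi$ with $\varphi,L\varphi\in X$ together span a dense subspace of $X$.
\end{lemma}

\begin{proof}
We work over $\C$, since the real statement follows by taking real parts. Let $Y$ be the closed span. For $c\in C_c^\infty(\R^N)$ and $w\in\cW$, the function $\cI(c\,\widehat{\Psi(w)})$ is a series of the functions $\Psi(\tau_nw)$ with rapidly decreasing coefficients. So it lies in $Y$. Since $\sigma>\frac N2$, multiplication is continuous in $H^\sigma$, and the same is true for compactly supported $c\in H^\sigma(\R^N)$.

Let $k_0\in F$. We claim that the vectors $U(k_0)^*\widehat{\Psi(w)}(k_0)$, $w\in\cW$, span $\C^m$. If not, there is a Bloch wave $b\ne0$ with $\int\Psi(w)\bar b\,dx=0$ for all $w\in\cW$. Fix $w\in\cW\setminus\{0\}$. Differentiation in the direction $w'\in\cW$ gives $\int Q|w|^{p-2}\bar b\,w'\,dx=0$. Since $(p-2)\beta>q\beta>N$, Lemma~\ref{lem:annihilator} applies to $h=Q|w|^{p-2}\bar b$. We obtain
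$$
\int_{\R^N}Q|w|^{p-2}|b|^2\,dx=0 .
$$
This is impossible by $(f_1)$, because a nonzero solution of \eqref{eq:lin} vanishes only on a null set \cite{FG}. The claim follows.

So there are $\Psi_1,\dots,\Psi_m\in\Psi(\cW)$ such that the matrix $D(k)$ with columns $U(k)^*\hat\Psi_l(k)$ is invertible at $k_0$. Near $k_0$, the entries of $D$ belong to $H^\sigma$, and hence so do those of $D^{-1}$. Let $g$ be smooth and $\cH$-valued, with support close to $k_0$. Put $c=D^{-1}U^*g$ and $g'=g-\sum_lc_l\hat\Psi_l$. Then $U^*g'=0$, and \eqref{eq:reduction} gives
$$
\cI g=\sum_l\cI(c_l\hat\Psi_l)+L\,\cI(L_\perp g')\in Y .
$$
If $g$ is smooth and supported away from $F$, then $\cI g=L\,\cI(L(k)^{-1}g)\in Y$ as well. A partition of unity now shows that $h=\cI(\chi\hat h)\in Y$ for every compactly supported $h\in L^2$. Hence $Y=X$.
\end{proof}

\section{Cancellation of the slowly decaying radiation}\label{sec-transport}

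We write the functions of Lemma~\ref{lem:planes} as $\ell_j(k)=\nu_j\cdot k+2\pi\theta_j$, and we rescale them so that $|\nu_j|=2^j$. For $I\subset\{1,\dots,J\}$ let $\ell_I=\sum_{j\in I}\ell_j$ and $\nu_I=\sum_{j\in I}\nu_j$. The vectors $\nu_I$ are distinct, and
\begin{equation}\label{eq:nu}
2\le|\nu_I|<2^{J+1}\qquad\text{for }I\ne\emptyset .
\end{equation}
For $t\ge1$ we consider the multiplier
$$
\Pi_t(k)=\prod_{j=1}^J\bigl(1-e^{-it\ell_j(k)}\bigr)=\sum_I(-1)^{|I|}e^{-it\ell_I(k)} .
$$
It acts essentially as a signed sum of translations. At the same time it vanishes at the flat points of $F$, and so it serves as a damping factor in the sense of Sogge and Stein \cite{SS}.

Let $\phi$ be a sheet of one of the fixed charts, and let $a:\Xi\to\R$ be bounded and definable. We write $x=(x',x_N)$ in the coordinates of the chart. The inverse Fourier transform of the distribution $\Pi_t(k)\,1_\Xi(\xi)a(\xi)\,\mathrm{p.v.}\frac1{s-\phi(\xi)}$ is a constant multiple of
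\begin{equation}\label{eq:K}
K_t(x)=\sum_I(-1)^{|I|}\sgn(x_N-t\partial_s\ell_I)\int_\Xi e^{i(x'\cdot\xi+x_N\phi(\xi)-t\ell_I(\xi,\phi(\xi)))}a(\xi)\,d\xi .
\end{equation}

\begin{lemma}\label{lem:kernel}
There is $C>0$ with $\|K_t\|_{L^\infty}\le C$ and $\|K_t\|_{L^q}\le Ct^{1/q}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
The first bound is clear, and Plancherel's theorem gives $\|K_t(\cdot,x_N)\|_{L^2(\R^{N-1})}\le C$ for all $x_N$. We shall prove that
\begin{equation}\label{eq:disp}
|K_t(x)|\le C\Bigl(\frac t{|x_N|}\Bigr)^{1/2}\qquad\text{if }|x_N|\ge2^{J+2}t .
\end{equation}
Since $q>4$, this implies $\|K_t\|_{L^q}^q\le C\int_\R\min\{1,t/|x_N|\}^{\frac{q-2}2}dx_N\le Ct$.

In the range of \eqref{eq:disp} we have $|t\partial_s\ell_I|\le|x_N|/2$ for all $I$. So all the signs in \eqref{eq:K} agree, and
$$
K_t(x)=\pm\int_{\Xi'}e^{i(x'\cdot\xi+x_N\phi(\xi))}\,\Pi_t(\xi,\phi(\xi))\,a(\xi)\,d\xi .
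$$
By \eqref{eq:planes} the integrand vanishes where $D^2\phi=0$. With $\varrho_l=2^{-l}/t$, we split the rest of $\Xi'$ into
$$
\Xi_0=\{|D^2\phi|>\varrho_0\}\qquad\text{and}\qquad\Xi_l=\{\varrho_l<|D^2\phi|\le2\varrho_l\},\quad l\ge1 .
$$
There is a finite set of unit vectors $\zeta\in\R^{N-1}$ such that $|D^2\phi|\le C\max_\zeta|\partial_\zeta^2\phi|$. We subdivide each $\Xi_l$ according to the first $\zeta$ which attains this maximum and the first $j$ which attains the minimum in \eqref{eq:planes}. The pieces belong to finitely many definable families, with $\varrho_l$ as a parameter. By (D3), each line parallel to $\zeta$ meets a piece in a bounded number of points and intervals on which $a$ and $\ell_j(\xi,\phi(\xi))$ are monotone. The bound is independent of the line, of $l$ and of $t$.

On a piece of $\Xi_0$ we expand $\Pi_t$ into exponentials. On a piece of $\Xi_l$, $l\ge1$, we expand all factors except the $j$-th, which we include in the amplitude. There $|t\ell_j|\le C2^{-l}$ by \eqref{eq:planes}. In both cases, the supremum and the total variation of the amplitude on each interval are at most $C2^{-l}$. Each phase is the sum of an affine function and $(x_N-t\partial_s\ell_I)\phi$, so its second derivative along the line has modulus at least $c|x_N|\varrho_l$.

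Van der Corput's lemma \cite[Ch.~VIII, \S1]{S} bounds the integral over each interval by $C2^{-l}(|x_N|\varrho_l)^{-1/2}=C2^{-l/2}(t/|x_N|)^{1/2}$. Integrating over the lines and summing over $l$, we obtain \eqref{eq:disp}.
\end{proof}

We now fix a smooth real decomposition $\chi=\sum_l\chi_l$, where each $\chi_l$ is compactly supported either away from $F$ or in one of the fixed charts. For smooth $g:\R^N\to\cH$ we define
\begin{equation}\label{eq:G}
\cG g=\sum_l\cI\bigl(\mathrm{p.v.}\,L(k)^{-1}\chi_lg\bigr),
\end{equation}
where in each chart the principal value is taken in $s$ for fixed $\xi$. This makes sense by \eqref{eq:poles}. Pairing with $L\varphi$ for a test function $\varphi$ and using $\widehat{L\varphi}(k)=L(k)\hat\varphi(k)$, we find
\begin{equation}\label{eq:LG}
L\,\cG g=\cI(\chi g).
\end{equation}

\begin{lemma}\label{lem:transport}
Let $\Psi\in X$ be real and let $\eta'>0$. There are $\eps,C>0$ with the following property. Suppose that $t\ge1$ and that all points $t(\nu_j,\theta_j)$ have distance at most $\eps$ from $\Z^{N+1}$. Then there are $y_I\in\Z^N$ with $y_\emptyset=0$ and $|y_I-t\nu_I|\le1$, and real functions $v$ and $\rho_I$, such that
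$$
Lv=\sum_I\tau_{y_I}\bigl((-1)^{|I|}\Psi+\rho_I\bigr),\qquad\|\rho_I\|_X\le\eta',\qquad|[v]_2|_\infty\le C,\qquad|[v]_2|_q\le Ct^{1/q}.
$$
\end{lemma}

\begin{proof}
Choose a real compactly supported $h$ with $\|h-\Psi\|_X\le\eta'/2$, and let $v=\cG(\Pi_t\hat h)$. Let $y_j\in\Z^N$ be closest to $t\nu_j$, and put $y_I=\sum_{j\in I}y_j$. By \eqref{eq:LG},
$$
Lv=\sum_I(-1)^{|I|}\tau_{y_I}\cI\bigl(e^{i(y_I\cdot k-t\ell_I(k))}\chi\hat h\bigr).
$$
On compact sets, the exponential differs from $1$ by $O(\eps)$ together with each of its derivatives, uniformly in $t$. Hence the function $\cI(\dots)$ differs from $h$ by at most $\eta'/2$ in $X$ if $\eps$ is small. This gives the equation for $v$.

By \eqref{eq:poles}, $v$ is a finite sum of terms
$$
\cI(\Pi_tg)\qquad\text{and}\qquad v^*=\cI\Bigl(\Pi_t\,a(\xi)\,\mathrm{p.v.}\frac1{s-\phi(\xi)}\,g\Bigr).
$$
Here $g$ is smooth, compactly supported and independent of $t$, and $a$ is the real or imaginary part of an entry of some $R_j$. Integration by parts gives $[\cI(\Pi_tg)]_2\le C\sum_I\jb{\,\cdot-t\nu_I}^{-N-1}$. For the second kind of term, we write $e^{ik\cdot x}g(k)(x)=\int e^{-ik\cdot z}\Gamma(z)(x)\,dz$ for $x\in\Omega$, with a Schwartz function $\Gamma:\R^N\to L^2(\Omega)$. Then $v^*(n+\cdot)$ is a constant multiple of $\int K_t(n-z)\Gamma(z)\,dz$ on $\Omega$. Thus
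\begin{equation}\label{eq:conv}
[v^*]_2(n)\le C\int_{\R^N}|K_t(z)|\jb{n-z}^{-N-1}dz .
\end{equation}
The bounds for $v$ now follow from Lemma~\ref{lem:kernel} and H\"older's inequality. Finally we take real parts.
\end{proof}

To pass from local $L^2$-norms to local $L^\infty$-norms we use the semigroup $e^{-sL}$. For $0<s\le1$ its kernel is bounded by a constant times the heat kernel, since $V$ is bounded. With $E=\int_0^1e^{-sL}ds$, we therefore have
\begin{equation}\label{eq:heat}
[e^{-L}g]\le Ce^{-|\cdot|}*[g]_2,\qquad[Eg]\le Ce^{-|\cdot|}*[g],\qquad[Eg]_2\le Ce^{-|\cdot|}*[g]_2 .
\end{equation}
By a periodic partition of unity, the identity $LEg=g-e^{-L}g$ extends to all $g$ with bounded $[g]_2$. Similarly $Le^{-L}g=e^{-L}Lg$ if $[g]_2$ and $[Lg]_2$ are bounded.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\eta''>0$. The operator $e^{-L}:L^2(\Omega)\to X$ is Hilbert--Schmidt. So it is approximated in norm by operators of finite rank with values in the dense subspace of Lemma~\ref{lem:dense}. Thus there are $\Psi_1,\dots,\Psi_{l_0}\in\Psi(\cW)$, bounded linear functionals $b_l$ and bounded operators $\Phi,R:L^2(\Omega)\to X$, all real, with $\|R\|\le\eta''$ and
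$$
e^{-L}h=\sum_{l=1}^{l_0}b_l(h)\Psi_l+L\Phi h+Rh\qquad\text{for }h\in L^2(\Omega).
$$

Given $\eta'>0$, we apply Lemma~\ref{lem:transport} to each $\Psi_l$, with $2^{Jl}t$ in place of $t$. Let $\cT$ be the set of $t\in\N$ for which this is allowed for all $l$. It contains the set of return times of a torus translation to a neighbourhood of $0$, and so it is infinite and has bounded gaps. For $t\in\cT$ we obtain $y_{l,I}$, $v_l$ and $\rho_{l,I}$. The function $v'=Eh+\Phi h+\sum_lb_l(h)v_l$ satisfies $Lv'=g+\rho'$, where
$$
g=h+\sum_l\sum_{I\ne\emptyset}(-1)^{|I|}b_l(h)\,\tau_{y_{l,I}}\Psi_l,\qquad\rho'=-Rh+\sum_l\sum_Ib_l(h)\,\tau_{y_{l,I}}\rho_{l,I}.
$$

We number the pairs $(l,I)$ with $I\ne\emptyset$ by $i=1,\dots,d$. We set $c_i=(-1)^{|I|}b_l$, $y_i(t)=y_{l,I}$ and $\omega_i=2^{Jl}\nu_I$, and we choose $w_i\in\cW$ with $\Psi(w_i)=\Psi_l$. The $\omega_i$ are distinct and nonzero by \eqref{eq:nu}. Finally we put
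$$
v_t(h)=e^{-L}v'+Eg,\qquad\rho_t(h)=e^{-L}\rho'.
$$
Then $Lv_t(h)=e^{-L}(g+\rho')+g-e^{-L}g=g+\rho_t(h)$, which is \eqref{eq:key}.

We have $[\varphi]_2\le C\|\varphi\|_X\jb\cdot^{-\sigma}$ for $\varphi\in X$, and $[\Psi_l]\le C\jb\cdot^{-\sigma}$. By \eqref{eq:heat}, the first bound in \eqref{eq:key2} therefore holds with
$$
\bar v_t=C\sum_{i=0}^d\jb{\,\cdot-y_i(t)}^{-\sigma}+C\sum_le^{-|\cdot|}*[v_l]_2 ,
$$
and this sequence has the required norms. In the same way,
$$
[\rho_t(h)]\le\|h\|_{L^\infty}\Bigl(C'\eta''\jb\cdot^{-\sigma}+C''\eta'\sum_{i=0}^d\jb{\,\cdot-y_i(t)}^{-\sigma}\Bigr).
$$
Here $C'$ is independent of $\eta''$ and $\eta'$, while $C''$ and $d$ are independent of $\eta'$. Choosing first $\eta''$ and then $\eta'$ small, we obtain the second bound in \eqref{eq:key2} with $\eta_0=\eta/2$ and $\eta_i=\eta/(2d)$ for $i\ge1$.

For fixed $x$, the values $e^{-L}v'(x)$ and $e^{-L}\rho'(x)$ are bounded linear functionals of $h\in L^2(\Omega)$, and so are the $b_l(h)$. Moreover, $Eh(x)$ is the integral of $h$ against an integrable function. This proves the last assertion.
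\end{proof}

\section{Compactly supported nonlinearities}\label{sec-compact}

The operator $\cG$ of \eqref{eq:G} does not depend on the nonlinearity. We now combine it with the dual variational method of \cite{EW15}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $[g]_2$ be rapidly decreasing. Then $\hat g$ is smooth, and $L\cG\hat g=g$ by \eqref{eq:LG}. Estimate \eqref{eq:conv} holds with $\Pi_t$ replaced by $1$, that is, with the term $I=\emptyset$ of \eqref{eq:K} in place of $K_t$. This term tends to zero at infinity. To see this, approximate $a$ in $L^1$ by smooth functions supported in $\Xi''$ and use stationary phase. Hence $[\cG\hat g]_2(n)\to0$ as $|n|\to\infty$. Since $L(k)$ is self-adjoint for real $k$, the map $g\mapsto\cG\hat g$ is Hermitian.

Let $B$ be a ball containing $\supp Q$, and let $p'=p/(p-1)$. For real $h\in L^{p'}(B)$ put
$$
\mathbf Rh=Eh+\operatorname{Re}\,e^{-L/2}\cG\hat g,\qquad\text{where }g=e^{-L/2}h .
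$$
Then $\mathbf R$ is symmetric, $L\mathbf Rh=h$, and $\mathbf Rh$ vanishes at infinity. By interior regularity, $\mathbf R:L^{p'}(B)\to W^{2,p'}(B)$ is bounded. As $p$ is subcritical, $\mathbf K=Q^{1/p}\mathbf RQ^{1/p}:L^{p'}(B)\to L^p(B)$ is compact. Consider the even functional
$$
\mathcal J(v)=\frac1{p'}\int_B|v|^{p'}dx-\frac12\int_Bv\,\mathbf Kv\,dx,\qquad v\in L^{p'}(B).
$$
It has a positive lower bound on each small sphere around $0$, because $p'<2$. Palais--Smale sequences are bounded, since $\mathcal J(v)-\frac12\mathcal J'(v)v=(\frac1{p'}-\frac12)\|v\|_{L^{p'}}^{p'}$. They have convergent subsequences, since $|v_n|^{p'-2}v_n=\mathbf Kv_n+o(1)$ in $L^p(B)$.

On a small ball with closure in $\{Q>0\}$, every test function $\varphi\ne0$ has $\int\varphi L\varphi\,dx>0$. For $v=Q^{-1/p}L\varphi$ we have $\int v\mathbf Kv\,dx=\int\varphi L\varphi\,dx$. So $\mathcal J$ tends to $-\infty$ at infinity on subspaces of arbitrarily large finite dimension. Under these conditions, the symmetric mountain pass theorem \cite{AR} gives critical points $\pm v_n$ with $\mathcal J(v_n)\to\infty$, as in \cite{EW15}.

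The functions $u_n=\mathbf R(Q^{1/p}v_n)$ satisfy $Q^{1/p}u_n=|v_n|^{p'-2}v_n$, and hence $Lu_n=Q|u_n|^{p-2}u_n$. They vanish at infinity, and $\int Q|u_n|^p\,dx=(\frac1{p'}-\frac12)^{-1}\mathcal J(v_n)\to\infty$.
\end{proof}

\end{document}
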